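\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\Z{\mathbb Z}
\def\F{\mathbb F}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\title[A Dichotomy for Equations over Finite Rings]{A Dichotomy for
Equations over Finite Nonassociative Rings and Expanded Vector Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the complexity of the equation solvability problem over all finite
rings, with any number of multiplications of any arity, subject only to
distributivity. The problem is either in randomized polynomial time or
NP-complete. In contrast to the associative case, the tractable rings need not
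be nilpotent. Under the randomized Exponential Time Hypothesis, the same
criterion determines the tractable cases among all expansions of a finite
vector space by finitely many arbitrary operations. The algorithm rests on a
zero test for sums of affine subspaces.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Fix a finite algebraic structure. Its equation solvability problem is to decide
whether two given polynomials agree somewhere, and its equivalence problem is
to decide whether they agree everywhere. The central question of the subject is
which structures admit efficient algorithms for these tasks.

For associative rings the answer is nilpotency. By the work of Hunt and Stearns
\cite{HS}, Burris and Lawrence \cite{BL} and Horv\'ath \cite{Horvath}, both
problems are in P for nilpotent rings, and they are NP-complete and
co-NP-complete, respectively, for all others. K\'arolyi and Szab\'o \cite{KS}
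used additive combinatorics to give a much faster algorithm, which finds the
range of a polynomial over a nilpotent ring from a small set of substitutions.
Small sets of substitutions suffice, more generally, over supernilpotent Mal'cev
algebras; see Kompatscher \cite{Komp}, Idziak and Krzaczkowski \cite{IK} and
Aichinger \cite{Aich}.

Much less is known outside the nilpotent range. If the input is a circuit, then
solvability is NP-complete over every non-nilpotent finite Mal'cev algebra, as
shown by Idziak, Kawa{\l}ek and Krzaczkowski \cite{IKK22}. For polynomials
written out as expressions, they prove under the Exponential Time Hypothesis
that tractable Mal'cev algebras are nilpotent-by-nilpotent. This leaves open,
for instance, the case of metabelian Lie rings.

Here we settle the question for two large classes of algebras. We introduce a
decidable property called thinness, and prove the following. For every finite
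ring, associative or not, and with any finite set of multi-additive operations,
solvability is in RP if the ring is thin and NP-complete otherwise
(Theorem~\ref{rings}). The analogous statement holds for equivalence. A finite
Lie ring, for example, is thin exactly when the centralizer of each chief factor
has index at most $2$. Next we drop distributivity, and allow arbitrary
operations on the additive group of a finite vector space. Thinness again
implies membership in RP, and under the randomized Exponential Time Hypothesis
no other such algebra has a polynomial time algorithm (Theorem~\ref{spaces}).

Over a thin ring no small set of substitutions need exist. Instead, we write the
set of solutions as a linear combination modulo $p$ of polynomially many affine
subspaces. This allows us to count, modulo $p$, the solutions in a random affine
subspace of exponential size, and such counts reveal whether there is a solution
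at all.

Our results do not settle the corresponding problem for finite groups. There
different primes interact, and the known classifications of related problems
depend on the unproved Constant Degree Hypothesis; see
\cite{BST,GR,IKKW,Weiss}.

\section{Terminology}\label{sec:term}

\noindent
{\sl Algebras and polynomials.} \
By an \emph{algebra} we mean a finite abelian group $A$ with finitely many
further operations of positive arity. These, together with $+$ and the unary
$-$, are the basic operations. We call $A$ a \emph{ring} if each basic operation
other than $+$ is additive in each of its variables. Thus Lie and Jordan rings,
triple systems, and rings with involutions or derivations are all included.

A polynomial is an expression built from variables and elements of $A$ by means
of the basic operations. We view it as a rooted tree, and its length $\|f\|$ is
the number of nodes. An ideal is a subgroup $I$ such that congruence modulo $I$
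is preserved by the basic operations. If $J\subsetneq I$ are ideals with no
ideal strictly between them, then $I/J$ is a chief factor.
\medskip

\noindent
{\sl The computational model.} \
The algebra $A$ is fixed, and all implied constants may depend on it. Since
subtraction is available, solvability amounts to deciding whether a polynomial
takes a given value, and equivalence to deciding whether it is identically zero.
The class RP consists of the problems having a randomized polynomial time
algorithm that never accepts a negative instance, and accepts a positive one
with probability at least $1/2$. The randomized Exponential Time Hypothesis says
that for some $\delta>0$ no randomized algorithm with bounded error decides the
satisfiability of 3-CNF formulas with $m$ clauses in time $O(2^{\delta m})$.
This is equivalent to the version that counts variables \cite{IPZ}.
\medskip

\noindent
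{\sl Derivatives and words.} \
A chief factor $V=I/J$ is \emph{abelian} if for every basic operation $\omega$,
of arity $k$ say, and every ${\bf a}\in A^k$, the map
${\bf u}\mapsto\omega({\bf a}+{\bf u})-\omega({\bf a})+J$ from $I^k$ to $V$ is
additive. In that case there are endomorphisms $D_i\omega({\bf a})$ of $V$ such
that
\begin{equation}\label{deriv}
\omega({\bf a}+{\bf u})-\omega({\bf a})+J
=\sum_{i=1}^kD_i\omega({\bf a})(u_i+J)\qquad({\bf u}\in I^k).
\end{equation}
By additivity they depend on ${\bf a}$ only modulo $I$. Let $M=M_V$ be the
monoid they generate. An $M$-invariant subgroup of $V$ comes from an ideal
between $J$ and $I$, so $V$ is a faithful simple module for the subring of
$\End(V)$ spanned by $M$. Hence $V$ has prime exponent, and this subring is
simple. In particular, for each nonzero $e\in M$ we can write
\begin{equation}\label{unit}
1=\sum_\alpha m_\alpha e\,m'_\alpha
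\qquad\text{with } m_\alpha,m'_\alpha\in M.
\end{equation}
A \emph{word} is a function $W\colon A^N\to M$ of the form
$$W({\bf a}_1,\dots,{\bf a}_t)=
D_{i_1}\omega_1({\bf a}_1)\cdots D_{i_t}\omega_t({\bf a}_t)\qquad(t\ge0),$$
where the ${\bf a}_j$ are disjoint tuples of arguments. If $m,m'\in M$, then
$m'Wm$ arises from a longer word by fixing some arguments. From (\ref{unit}) we
get
\begin{equation}\label{sandwich}
W=\sum_{\alpha,\beta}m_\alpha\,(e\,m'_\alpha Wm_\beta\,e)\,m'_\beta .
\end{equation}

\noindent
{\sl Thinness.} \
Let $|A|$ be a power of the prime $p$. Denote by $\Phi$ the ideal generated by
$pA$ and all elements
$\omega({\bf a}+{\bf b})-\omega({\bf a})-\omega({\bf b})+\omega({\bf 0})$, where
$\omega$ is a basic operation. Then $A/\Phi$ is a vector space over $\F_p$ on
which every polynomial is an affine function. A \emph{flat} in $A^N$ is either
the empty set or a coset of a subgroup containing $\Phi^N$. The preimage of a
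flat under a tuple of polynomials is again a flat.

A chief factor $V$ is \emph{thin} if it is abelian and there is a nonzero
$e\in M_V$ with the following property:
\begin{quote}
for every word $W$, the function $eWe$ is constant on some flat and zero outside
it.
\end{quote}
The algebra $A$ is thin if all its chief factors are. A ring of arbitrary order
is the direct sum of its Sylow subgroups, which are ideals; we call it thin if
each of these is a thin ring.

Thinness can be checked in finitely many steps. The displayed condition says
that $\varphi=eWe$ satisfies
$\varphi({\bf x}-{\bf y}+{\bf z}+{\bf u})=\varphi({\bf x})$ whenever
${\bf u}\in\Phi^N$ and $\varphi({\bf x}),\varphi({\bf y}),\varphi({\bf z})$ are
nonzero. The quadruples of values of words at four such points
${\bf x},{\bf y},{\bf z},{\bf x}-{\bf y}+{\bf z}+{\bf u}$ form a submonoid of
$M^4$, generated by those with $t=1$.

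\section{A zero test for sums of affine subspaces}\label{sec:test}

\noindent
Every function $F\colon\F_p^N\to\F_p$ is given by a unique reduced polynomial,
that is, one in which all exponents are below $p$. Its total degree is the
degree of $F$. A nonzero function may vanish at all points but one. Even so, it
is detected by its sum over a random affine subspace of the right dimension.

\begin{theorem}\label{test}
For every prime $p$ there is a constant $\gamma_p>0$ with the following
property. Let $F\colon\F_p^N\to\F_p$ be a nonzero function of degree $d$, and
put $k=\lfloor d/(p-1)\rfloor$. If $x,h_1,\dots,h_k\in\F_p^N$ are chosen
uniformly and independently, then with probability at least $\gamma_p$ we have
\begin{equation}\label{sum}
\sum_{t\in\F_p^k}F(x+t_1h_1+\dots+t_kh_k)\ne0 .
\end{equation}
\end{theorem}

\begin{remark}
Summation over random subspaces is the basic device of Reed--Muller testing, and
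Theorem~\ref{test} is an elementary relative of the results in
\cite{AKKLR,BKSSZ,HSS}. We claim no novelty for the idea, but prove the form we
need.
\end{remark}

\noindent
We use the standard footprint bound. Order the monomials lexicographically. If
some polynomials have leading monomials $h^{\beta_1},\dots,h^{\beta_j}$, then
the number of their common zeros in $\F_p^N$ is at most the number of reduced
monomials divisible by none of the $h^{\beta_i}$. Indeed, on the zero set every
other monomial is a linear combination of smaller ones, so these monomials span
all functions on that set.
\medskip

\noindent{\it Proof of Theorem \ref{test}.}
Put $S_hF(x)=\sum_{t\in\F_p}F(x+th)$. We claim that if $k\ge1$, then $S_hF$ is
nonzero and of degree exactly $d-p+1$ for all but a fraction $(1-1/p)^{k/2}$ of
the vectors $h$.

Write $F=\sum_\delta F_\delta x^\delta$, and let $x^\alpha$ be the
lexicographically largest monomial of degree $d$ in $F$. The sum
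$\sum_{t\in\F_p}t^i$ is $0$ for $0\le i<p-1$ and $-1$ for $i=p-1$. Therefore
$\deg S_hF\le d-p+1$. Moreover, if $x^\beta$ divides $x^\alpha$ and has degree
$p-1$, then the coefficient of $x^{\alpha-\beta}$ in $S_hF$ is
$$q_\beta(h)=-\sum_{|\gamma|=p-1}
\binom{\alpha-\beta+\gamma}{\gamma}F_{\alpha-\beta+\gamma}\,h^\gamma$$
in multi-index notation. By the choice of $\alpha$, and since $p$ does not
divide $\binom{\alpha}{\beta}$, the leading monomial of $q_\beta$ is $h^\beta$.

Split the variables into consecutive groups, closing a group as soon as its
exponents in $x^\alpha$ add up to at least $p-1$. If $j$ groups get closed, then
$$k(p-1)\le d\le j(2p-3)+p-2<(2j+1)(p-1),$$
so $j\ge k/2$. We obtain exponents $\beta_1,\dots,\beta_j$ as above with
pairwise disjoint supports. A uniformly random reduced monomial is divisible by
a given $h^\beta$ of degree $p-1$ with probability at least $1-(p-1)/p=1/p$, and
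these $j$ events are independent. The footprint bound, applied to
$q_{\beta_1},\dots,q_{\beta_j}$, proves the claim.

Apply the claim $k$ times. If each step succeeds, then
$S_{h_k}\cdots S_{h_1}F$ is nonzero and has degree at most $p-2$, so it is
nonzero at $x$ with probability at least $1/p$. Hence we may take
$$\gamma_p=\frac1p\prod_{i\ge1}\Bigl(1-(1-1/p)^{i/2}\Bigr)>0.\eqno\qed$$

\begin{corollary}\label{zerotest}
Fix $p$. Given affine subspaces $C_1,\dots,C_s$ of $\F_p^N$ by linear equations,
and $c_1,\dots,c_s\in\F_p$, the problem whether $F=\sum_ic_i1_{C_i}$ is a
nonzero function is in RP.
\end{corollary}

\begin{proof}
For each $k=0,\dots,N$ choose $x,h_1,\dots,h_k$ at random, and accept if
(\ref{sum}) holds. The number of $t\in\F_p^k$ with $x+\sum t_jh_j\in C_i$ is
found by Gaussian elimination, so the sum can be computed in polynomial time. A
bounded number of repetitions raises the success probability from $\gamma_p$ to
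$1/2$.
\end{proof}

\section{Thin algebras}\label{sec:thin}

\noindent
The positive halves of both main theorems follow from one statement.

\begin{proposition}\label{algorithm}
Over a thin algebra of prime power order the solvability problem is in RP.
\end{proposition}

\begin{proof}
Let $|A|=p^b$, and let $f$ be a polynomial in $n\le\|f\|$ variables. Identify
$A$, as a set, with $\F_p^b$ in such a way that the first few coordinates are
linear coordinates on $A/\Phi$. Then the nonempty flats in $A^n$, and also the
sets $\{{\bf x}:x_i=c\}$, are affine subspaces of $\F_p^{bn}$.

Consider functions from $A^n$ to sets of bounded size. By a \emph{description}
of such a function we mean an expression for the indicator of each of its fibres
as an $\F_p$-linear combination of indicators of affine subspaces. By
Corollary~\ref{zerotest} it is enough to compute a description of $f$ in
polynomial time. We first show that each of the following can be done in
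polynomial time.
\smallskip

(a) \emph{From descriptions of a bounded number of functions, describe any
function of them.} Each new indicator is a sum of products of a bounded number
of old ones, and $1_C1_{C'}=1_{C\cap C'}$.
\smallskip

(b) \emph{From descriptions of any number of functions with values in a fixed
$\F_p$-space, describe their sum.} Each coordinate $s_j$ of the sum is a linear
combination of the given indicators, and the fibre over $(c_j)$ has the
indicator $\prod_j\bigl(1-(s_j-c_j)^{p-1}\bigr)$, which has bounded degree in
the $s_j$.
\smallskip

(c) \emph{Given a word $W\colon A^N\to M_V$ of a chief factor $V$ and an
$N$-tuple ${\bf g}$ of polynomials, describe $W({\bf g})$.} Let $e$ be as in the
definition of thinness. By (\ref{sandwich}) and (a) it suffices to treat
$\varphi=em'Wme$ with fixed $m,m'\in M_V$. This function is constant on its
support $P$, which is a flat. We need equations for $P$.

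Suppose that the values of some arguments are prescribed. The factors of $W$
have disjoint arguments and take values in a fixed finite monoid. So by listing
the possible values of the partial products, from left to right, we can find a
point of $P$ with the prescribed values or learn that there is none. If $P$ is
not empty, find one point ${\bf a}\in P$. Then for each $j\le N$ and $c\in A$
find a point of $P$, if there is one, that agrees with ${\bf a}$ in the first
$j-1$ places and has $c$ in the $j$th. The differences between these points and
${\bf a}$ generate the group $P-{\bf a}$, since they can be used to clear the
coordinates of any of its elements one after the other. Linear algebra in
$(A/\Phi)^N$ now gives equations for $P$. As ${\bf g}$ is affine modulo $\Phi$,
we also get equations for ${\bf g}^{-1}(P)$. This proves (c).
\smallskip

Fix a maximal chain of ideals from $A$ down to $0$. For each ideal $I$ of the
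chain in turn, we describe the functions $g+I$ for all subexpressions $g$ of
$f$. For $I=A$ there is nothing to do. Assume that this has been done for $I$,
let $J$ be the next ideal, and put $V=I/J$. Fix representatives for the cosets
of $I$, and let $\overline g({\bf x})$ be the representative of $g({\bf x})+I$.
We have a description of $\overline g$, so by (a) it remains to describe the
$V$-valued function
$$\delta_g=g-\overline g+J.$$

If $g$ is a variable or a constant, put $\rho_g=\delta_g$; this depends on at
most one variable. If $g=\omega(g_1,\dots,g_k)$, put
$$\rho_g=\omega(\overline g_1,\dots,\overline g_k)-\overline g+J.$$
In either case $\rho_g$ has values in $V$, and we can describe it by (a). In the
second case (\ref{deriv}) gives
$$\delta_g=\rho_g+\sum_{i=1}^kD_i\omega(g_1,\dots,g_k)\,\delta_{g_i},$$
because the derivatives depend on their arguments only modulo $I$. Unfolding
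this recursion we obtain
$$\delta_g=\sum_{g'}W_{g,g'}\,\rho_{g'}.$$
Here $g'$ runs over the nodes of the tree of $g$, and $W_{g,g'}$ is the product
of the derivatives along the path from $g$ to $g'$. It is a word evaluated at
subexpressions of $f$. There are at most $\|f\|$ summands, so (c), (a) and (b)
yield a description of $\delta_g$.

Each step down the chain takes time polynomial in $\|f\|$ and the size of the
previous descriptions. The number of steps is at most $b$, so the total time is
polynomial in $\|f\|$.
\end{proof}

\begin{remark}
Running the algorithm for each $c\in A$ gives the range of $f$ with high
probability. A solution of $f=c$ can then be found by fixing the variables one
at a time.
\end{remark}

\section{Rings}\label{sec:rings}

\noindent
Both hardness proofs start from the following version of a standard fact about
finite semigroups.

\begin{lemma}\label{idem}
Let $M$ be a monoid of endomorphisms of a finite abelian group $B$. Let
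$J\subsetneq I$ be invariant subgroups with no invariant subgroup strictly
between them, and put $V=I/J$. Then there is an idempotent $e\in M$ that does
not annihilate $V$, such that every element of $eMe$ either annihilates $V$ or
permutes $eB$.
\end{lemma}

\begin{proof}
Among the elements of $M$ that do not annihilate $V$, choose $a$ with $|aB|$
minimal. The subgroups $maV$ with $m\in M$ generate $V$, so some $ama$ does not
annihilate $V$. Then $amaB=aB$, that is, $am$ permutes $aB$. Hence
$e=(am)^{|B|!}$ is an idempotent with image $aB$, and it does not annihilate $V$
because $ea=a$. If an element of $eMe$ does not annihilate $V$, then by
minimality its image is all of $eB$, and so it permutes $eB$.
\end{proof}

\begin{theorem}\label{rings}
Let $R$ be a finite ring in the sense of Section~\ref{sec:term}. If $R$ is thin,
then over $R$ the solvability problem is in RP and the equivalence problem is in
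co-RP. Otherwise they are NP-complete and co-NP-complete, respectively.
\end{theorem}

\begin{proof}
The range of a polynomial is the direct product of the ranges of its projections
to the Sylow components. Conversely, a polynomial over one component becomes a
polynomial over $R$ with the same range if each variable is multiplied by a
suitable integer. So we may assume that $|R|$ is a power of $p$. The first
statement then follows from Proposition~\ref{algorithm}. Membership in NP and
co-NP is clear, and it remains to prove hardness when some chief factor $V=I/J$
is not thin.

A \emph{translation} is a map $y\mapsto\omega(a_1,\dots,y,\dots,a_k)$, where
$\omega$ is a basic operation other than $+$; the $a_i$ are its parameters. The
translations generate a monoid $\widetilde M$ of additive endomorphisms of $R$,
whose invariant subgroups are the ideals. Take $e\in\widetilde M$ as in
Lemma~\ref{idem}, with $B=R$. Let $T({\bf a})$ be any composite of translations
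whose parameters $a_1,\dots,a_N$ are independent variables. It is additive in
each $a_j$, so
$$K(T,j)=\{x\in R: eT({\bf a})e\ \text{annihilates $V$ whenever}\ a_j=x\}$$
is a subgroup. Let $R^2$ be the subgroup generated by the elements
$\tau(\omega({\bf b}))$, where $\omega\ne+$ is a basic operation of arity at
least $2$ and $\tau$ is a composite of unary basic operations. This is an ideal,
and $\Phi\subseteq R^2+pR$.
\smallskip

\emph{We claim that some $K(T,j)$ has index at least $3$ or does not contain
$R^2$.} Suppose not. The image of $\widetilde M$ in $\End(V)$ spans a simple
ring, so (\ref{sandwich}) holds on $V$ for every $T$ in place of $W$. Therefore
a translation annihilates $V$ whenever one of its parameters lies in $R^2$.

It follows that a value of $\omega\ne+$ lies in $J$ as soon as two arguments lie
in $I$. To see this, note that the ideal $(R^2\cap I)+J$ is either $J$ or $I$.
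In the first case the value is in $R^2\cap I\subseteq J$. In the second case one
of the two arguments may be regarded as a parameter from $R^2+J$. Expanding
$\omega({\bf a}+{\bf u})$, we conclude that $V$ is abelian and that the
derivatives of $\omega$ are induced by translations. The derivatives of $+$ are
the identity. So, apart from arguments on which it does not depend, each word is
induced by some $T$.

The map induced by $eT({\bf a})e$ on $V$ depends only on the cosets
$a_j+K(T,j)$. It is zero outside $\prod_j(R\setminus K(T,j))$ and constant on
this set, because all the indices are at most $2$. The set is a flat, since each
$K(T,j)$ contains $R^2+pR$. Thus $V$ is thin, and this contradiction proves the
claim.
\smallskip

Fix $T$, $j$ and $K=K(T,j)$ as in the claim. We reduce from graph colouring with
a fixed number $\kappa\ge3$ of colours, which is NP-complete. Let a graph with
nonempty edge set $E$ be given.

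If $|R:K|\ge3$, the colours are the elements of $R/K$. Each vertex $u$ gets a
variable $x_u$, and each edge $uv$ gets the polynomial $g_{uv}=x_u-x_v$.

Otherwise $R^2\not\subseteq K$. Then there is a bi-additive polynomial
$b(y,z)=\tau(\omega(y,z,c_3,\dots,c_k))$ with a value outside $K$, so that
$K'=\{y:b(y,R)\subseteq K\}$ is a proper subgroup. Now the colours are the
elements of $(R/K')^2$. Each vertex $u$ gets two variables $x_u,x'_u$, and each
edge $uv$ gets the polynomial
$$g_{uv}=b(x_u-x_v,z_{uv})+b(x'_u-x'_v,z'_{uv})$$
with new variables $z_{uv},z'_{uv}$.

In both cases let ${\bf a}_{uv}$ be the $N$-tuple with $g_{uv}$ in the $j$th
place and new variables elsewhere. Say that the edge $uv$ \emph{passes}, under a
given substitution, if $eT({\bf a}_{uv})e$ does not annihilate $V$. Once the
vertex variables are fixed, the private variables of the edge can be chosen so
that it passes if and only if $u$ and $v$ have different colours. Put
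$$m=\prod_{uv\in E}\bigl(eT({\bf a}_{uv})e\bigr)^{|R|!}.$$
By Lemma~\ref{idem}, $m=e$ if all edges pass, and $m$ annihilates $V$ otherwise.
The expression $m(y)$ is a polynomial of length $O(|E|)$ in which $y$ occurs
once.

Fix a maximal chain of ideals through $J$ and $I$, and let $L$ be its length.
Its factors are simple modules for the finite ring spanned by $\widetilde M$. By
the Chinese Remainder Theorem this ring has an element $\varepsilon$ that acts
as the identity on $V$ and annihilates the factors not isomorphic to $V$. Then
$(\varepsilon e)^L$ does not annihilate $V$, so there is a $c_0\in R$ with
$c=(\varepsilon e)^L(c_0)\ne0$. Consider the polynomial
$$f=(\varepsilon m)^L(c_0).$$
Applying $\varepsilon$ multiplies the length by a constant and $L$ is bounded,
so $\|f\|=O(|E|)$. If all edges pass, then $f=c$. If not, then $\varepsilon m$
annihilates every factor of the chain, and $f=0$. Hence $f$ takes the value $c$
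if the graph is $\kappa$-colourable, and is identically zero otherwise.
\end{proof}

For the familiar classes of rings the criterion takes a simple form. A ring with
one binary multiplication is nilpotent if all sufficiently long products vanish,
however they are bracketed.

\begin{corollary}\label{lie}
Let $R$ be a finite ring with one binary multiplication.
\begin{enumerate}
\item[(i)] If $R$ is associative or has odd order, then it is thin if and only
if it is nilpotent.
\item[(ii)] If $R$ is a Lie ring, then it is thin if and only if for every chief
factor $I/J$ the centralizer $\{a:[a,I]\subseteq J\}$ has index at most $2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Again we may assume that $|R|$ is a power of $p$.

(i) The ring is nilpotent if and only if the left and right multiplications
annihilate all chief factors. In that case the factors are abelian and all words
are constant, so $R$ is thin. A non-nilpotent associative ring maps onto a
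matrix ring over a field, and thus has a nonabelian chief factor. Finally, let
$R$ be thin and $p$ odd. Changing the sign of a parameter of a multiplication
occurring in a word $W$ changes the sign of $eWe$. As this function has at most
one nonzero value, it must be zero. By (\ref{sandwich}) the multiplications
annihilate every chief factor.

(ii) Let $V$ be thin. By (\ref{sandwich}) words depend on their arguments only
modulo $\Phi$, which contains all brackets. So the maps $\ad a$ commute on $V$,
and the simple ring spanned by $M_V$ is a field. Then $e$ is invertible, and the
additive map $a\mapsto\ad a\in\End(V)$ has at most one nonzero value.

Conversely, let the centralizer $C$ of $V=I/J$ have index at most $2$. It is an
ideal containing $\Phi$. Either $(I\cap C)+J=I$ or $|V|=2$, and in both cases
$[I,I]\subseteq J$. So $V$ is abelian. Since $\ad a$ is zero on $V$ for $a\in C$
and is the same map for all $a\notin C$, the definition is satisfied with $e=1$.
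\end{proof}

\begin{remark}
The smallest thin Lie ring that is not nilpotent is $\F_2s\oplus\F_2v$ with
$[s,v]=v$. If $\lambda(x)$ denotes the coefficient of $s$ in $x$, then
$$[g_1,[g_2,\dots,[g_t,v]\dots]]=\lambda(g_1)\cdots\lambda(g_t)\,v.$$
So a polynomial of length $O(n)$ can be supported on any one of the $2^n$ cosets
of $(\F_2v)^n$. A set of substitutions chosen in advance, as in \cite{KS}, would
therefore need $2^n$ elements.
\end{remark}

\begin{remark}
The same example explains why our algorithm is randomized. Its polynomials
express all sums of products of affine forms over $\F_2$, and a multilinear
polynomial vanishes as a function only if it vanishes formally. A deterministic
polynomial time algorithm would thus give a deterministic polynomial time
identity test for multilinear depth-three arithmetic circuits over $\F_2$. To
our knowledge no such test is known. For rings of odd order randomness is not
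needed: with one binary multiplication the thin ones are nilpotent, and the
proof of \cite[Proposition~4.1]{KS} does not use associativity.
\end{remark}

\section{Arbitrary operations}\label{sec:spaces}

\noindent
Without distributivity we need two further tools. The first is the theorem of
Maurer and Rhodes \cite{MR} that every map from a finite nonabelian simple group
to itself is given by a group word with constants. The second concerns the
problem $\mathrm{CSP}(\Gamma)$ of satisfying a conjunction of constraints taken
from a finite set $\Gamma$ of relations on a finite set $B$. An operation on $B$
that preserves all these relations is a polymorphism, and it is cyclic if it is
invariant under cyclic shifts of its arguments. The following statement combines
results of Bulatov, Jeavons and Krokhin \cite{BJK} and of Barto and Kozik
\cite{BK}.

\begin{theorem}\label{cyclic}
Assume that $\Gamma$ contains all one-element subsets of $B$. If for some prime
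$\ell>|B|$ it has no cyclic polymorphism of arity $\ell$, then
$\mathrm{CSP}(\Gamma)$ is NP-complete.
\end{theorem}

\begin{theorem}\label{spaces}
Let $A$ be a finite elementary abelian $p$-group with finitely many arbitrary
further operations. If $A$ is thin, then its solvability problem is in RP. If
$A$ is not thin, then under the randomized Exponential Time Hypothesis the
problem has no randomized algorithm with bounded error and running time
$\|f\|^{o(\log\|f\|)}$.
\end{theorem}

\begin{proof}
The first statement is Proposition~\ref{algorithm}. Let $V=I/J$ be a chief
factor that is not thin. It is not thin in $A/J$ either, since flats over $A/J$
pull back to flats over $A$. An equation over $A/J$ is a disjunction of $|J|$
equations over $A$, so we may assume that $J=0$ and $V=I$. In each of three
cases we turn a 3-CNF formula with $m$ clauses, in time $2^{O(\sqrt m)}$, into
an equation that is solvable if and only if the formula is satisfiable. This
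will prove the theorem. In the first two cases the reduction even takes
polynomial time.
\smallskip

\emph{Case 1: $V$ is not abelian.} The argument is standard. For $u\in A$, the
values $g(u)$ of the unary polynomials with $g(0)=0$ form the ideal generated by
$u$. So such polynomials carry any nonzero element of $I$ to any element of $I$.
Fix a nonzero $c\in I$. There are $\omega$, ${\bf a}$ and
${\bf u},{\bf u}'\in I^k$ with
$$\omega({\bf a}+{\bf u}+{\bf u}')-\omega({\bf a}+{\bf u})
-\omega({\bf a}+{\bf u}')+\omega({\bf a})\in I\setminus\{0\}.$$
Replace the entries of ${\bf u}$ and ${\bf u}'$ by polynomials in $x$ and $y$,
respectively, that vanish at $0$ and take these entries as values at $c$. After
applying one more such polynomial we have a polynomial $x\wedge y$ with
$c\wedge c=c$ and $x\wedge0=0\wedge y=0$ for all $x,y\in A$. Note that
$x\wedge c\in I$ for every $x$. For each $d\in I\setminus\{c\}$ choose a
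polynomial $t_d$ with $t_d(d)=0$ and $t_d(c)=c$. Then
$\bigwedge_dt_d(x\wedge c)$ maps $A$ onto $\{0,c\}$. On this set $\wedge$ and
$c-x$ are conjunction and negation. The given formula can be written with these
connectives in depth $O(\log m)$, which gives a polynomial of length $m^{O(1)}$.
\smallskip

From now on $V$ is abelian. Apply Lemma~\ref{idem} to $M=M_V$ and $B=V$. Then
$H=eMe\setminus\{0\}$ is a group with identity $e$. It acts faithfully on $eV$,
and also irreducibly, because $Mv$ spans $V$ for each nonzero $v\in eV$. In
particular $H$ has no nontrivial normal $p$-subgroup. For $y\in V$ we have
$$D_i\omega({\bf a})y=\omega(a_1,\dots,a_i+y,\dots,a_k)-\omega({\bf a}).$$
So for a fixed word $W$ and a tuple ${\bf g}$ of polynomials, the function
$W({\bf g})y$ of $y\in V$ is given by a polynomial in which $y$ occurs once, and
whose length is linear in that of ${\bf g}$. The same holds for multiplication
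by fixed elements of $M$.

Since $V$ is not thin, some $\varphi=eWe\colon A^N\to H\cup\{0\}$ has a support
$P$ that is not a flat, or is not constant on its support $P$. Note that
$\varphi^{|H|}$ equals $e$ on $P$ and $0$ elsewhere.
\smallskip

\emph{Case 2: $P$ is not a flat.} Fix a nonzero $v\in eV$. Any system of
conditions ${\bf g}_r\in P$, with tuples of polynomials ${\bf g}_r$, is
equivalent to the single equation $\prod_r\varphi({\bf g}_r)^{|H|}\,v=v$.

Let $K_1$ be the subgroup of those $u\in A$ for which adding $u$ to any one
coordinate of a point of $P$ gives a point of $P$. Write $x\sim y$ if
$g(x)-g(y)\in K_1$ for each of the finitely many unary polynomial functions $g$.
This is an equivalence relation preserved by the unary polynomials, hence it is
congruence modulo an ideal $K\subseteq K_1$. By its definition, $x\sim y$ is a
conjunction of boundedly many conditions of the form ${\bf g}(x,y)\in P$. Also,
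$P$ is a union of cosets of $K^N$. Let $\Gamma$ consist of the following
relations on $A/K$: the image of $P$, the graphs of the basic operations, and
the one-element sets. We have shown that $\mathrm{CSP}(\Gamma)$ reduces to the
solvability problem in polynomial time.

Choose a prime $\ell>|A|$ with $\ell\equiv1\pmod p$, and suppose that $\Gamma$
has a cyclic polymorphism $t$ of arity $\ell$. It preserves the graph of $+$, so
it is additive. Being cyclic, it has the form $\alpha(x_1+\dots+x_\ell)$ with an
additive map $\alpha$. It preserves the one-element sets, so $\alpha$ is the
identity. Thus $t(x,z,y,\dots,y)=x-y+z$ is a polymorphism. As it preserves the
graphs of the basic operations, $\Phi\subseteq K$. As it preserves the image of
$P$, this image is a coset. So $P$ is a flat, a contradiction. By
Theorem~\ref{cyclic} the solvability problem is NP-hard.
\smallskip

\emph{Case 3: $P={\bf a}+Y$ for a subspace $Y$, and $\varphi$ is not constant on
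$P$.} Let $G$ be the group of functions $Y\to H$ generated, under pointwise
multiplication, by the constants and the functions
${\bf y}\mapsto\varphi({\bf a}+{\bf b}+c{\bf y})$ with ${\bf b}\in Y$ and
$c\in\F_p$. It is closed under the substitutions
${\bf y}\mapsto{\bf b}+c{\bf y}$.

We first find a nonconstant $\theta\in G$ with values in an elementary abelian
$q$-subgroup $Q$ of $H$, for some prime $q\ne p$. Among the nonconstant
$\theta\in G$ with $\theta({\bf 0})=e$, choose one for which the normal closure
$U$ of its values in $H$ has least order. Let $U/U_0$ be a chief factor of the
group $H$. For $h\in U_0$ the commutator $[\theta,h]$ has its values in $U_0$,
so it is trivial by minimality. Since the centralizer of $U_0$ is normal in $H$,
it follows that $U_0$ is central in $U$.

If $U/U_0$ is abelian, the same argument with $h\in U$ shows that $U$ is
abelian. It is not a $p$-group, so the order of $\theta$ is divisible by a prime
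$q\ne p$. Otherwise $U/U_0$ is a direct product of nonabelian simple groups.
Then for a suitable $h\in U$ the function $[\theta,h]$ is nonconstant modulo
$U_0$, with values in one simple factor $S$. Choose $h'\in U$ whose image is an
element of $S$ of prime order $q\ne p$. By the Maurer--Rhodes theorem some group
word with constants maps $1$ to $1$ and all other elements of $S$ to $h'U_0$.
Lift its constants to $U$, apply it to $[\theta,h]$, and divide by the value at
${\bf 0}$. We get a new $\theta\in G$ with $\theta({\bf 0})=e$, of order
divisible by $q$, and with values in the abelian group $\langle h'\rangle U_0$.
In both cases a power of $\theta$ of order $q$ is as required.

For the moment write $Q$ additively. Division by $p$ in $Q$ is multiplication by
an integer, so averages over subspaces do not lead out of $G$. For a nonzero
linear form $\chi$ on $Y$, let $\theta_\chi({\bf y})$ be the mean of $\theta$ on
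${\bf y}+\ker\chi$ minus its mean on $Y$. By Fourier inversion $\theta$ is its
mean plus the sum of the $\theta_\chi$, one for each hyperplane $\ker\chi$. So
$g=\theta_\chi({\bf b})\ne0$ for some $\chi$ and ${\bf b}$. The function
$p^{-1}\sum_{c\in\F_p}\theta_\chi({\bf b}+c{\bf y})$ equals $g$ if
$\chi({\bf y})=0$, and $0$ otherwise. Returning to multiplicative notation, and
writing $[\,\cdot\,]$ for the truth value $1$ or $0$, we have shown that
$${\bf y}\mapsto g^{[\chi({\bf y})=0]}$$
belongs to $G$, where $g\in H$ has order $q$.

For the $i$th variable of the formula take an $N$-tuple ${\bf y}_i$ of
variables. When ${\bf y}_i\in Y$, put $z_i=\chi({\bf y}_i)$ and regard the
Boolean variable as true if $z_i\ne0$. Every affine function of the $z_i$ has
the form $\chi({\bf b}+\sum c_i{\bf y}_i)$. For $z,w\in\F_p^k$ we have
$$p^k\,[z=w]=\sum_{u\in\F_p^k}
\bigl([u\cdot(z-w)=0]-[u\cdot(z-w)=1]\bigr),$$
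and $p$ is invertible modulo $q$. Hence for any $\{0,1\}$-valued function
$\beta$ of $k$ of the $z_i$, multiplication by $g^{\beta}$ is expressed by a
polynomial of length $2^{O(k)}$ in which the multiplied element occurs once.

We finish with a grouping of the clauses in the manner of \cite{IKK20,Weiss}.
Put $r=\lceil\sqrt m\rceil$ and split the clauses into $r$ blocks of at most $r$
clauses each. Let $\beta_j$ be the truth value of the $j$th block; it depends on
at most $3r$ of the $z_i$. Choose $v\in eV$ with $gv\ne v$. The order of $g$ is
prime to $p$, so $g$ is semisimple and $(g-e)^rv\ne0$. Let
$$f=(g^{\beta_1}-e)\cdots(g^{\beta_r}-e)
\prod_i\varphi({\bf a}+{\bf y}_i)^{|H|}\,v.$$
Each of the first $r$ factors uses its argument twice, so $f$ has length
$2^{O(r)}$ and can be written down in that time. If some ${\bf y}_i\notin Y$,
then the inner product is $0$. The outer expressions still act as endomorphisms
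of $V$, so $f=0$. If all ${\bf y}_i\in Y$, then $f=(g-e)^rv$ when every block is
satisfied, and $f=0$ otherwise. Thus $f=(g-e)^rv$ is solvable if and only if the
formula is satisfiable.
\end{proof}

\begin{remark}
With arbitrary operations there are thin algebras that are not nilpotent in
every characteristic. An example is $\F_p^2$ with the operation that sends
$(x_1,x_2),(y_1,y_2)$ to $(0,[x_1=0]\,y_2)$.
\end{remark}

\begin{remark}
We do not know how to extend Theorem~\ref{spaces} to expansions of all abelian
$p$-groups. The same operation on $\Z/4\Z\oplus\Z/2\Z$ leads to the problem of
deciding whether a given family of cosets in $(\Z/4\Z)^n$ covers some point an
odd number of times. For this problem we have neither an analogue of
Corollary~\ref{zerotest} nor a hardness proof.
\end{remark}

\end{document}
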